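\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{te}{Theorem}[section]
\newtheorem{cor}[te]{Corollary}
\newtheorem{fac}[te]{Fact}
\newtheorem{lem}[te]{Lemma}
\newtheorem{ex}[te]{Example}
\def\dok{\noindent{\bf Proof. }}
\def\kdok{\hfill $\Box$\par\vspace*{2mm}}
\def\claim#1{\par\vspace{2mm}\noindent{\it Claim #1.} }
\def\pclaim#1{\par\vspace{2mm}\noindent{\it Proof of Claim #1.} }
\def\P{{\mathbb P}}
\def\X{{\mathbb X}}
\def\B{{\mathbb B}}
\def\CA{{\mathcal A}}
\def\CF{{\mathcal F}}
\def\CO{{\mathcal O}}
\def\CU{{\mathcal U}}
\def\CY{{\mathcal Y}}
\def\gb{{\mathfrak b}}
\def\gc{{\mathfrak c}}
\def\gh{{\mathfrak h}}
\def\o{\omega}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\cb}{cb}
\DeclareMathOperator{\sq}{sq}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\code}{code}
\DeclareMathOperator{\ran}{ran}
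\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Fin}{Fin}

\begin{document}
\begin{center}
{\Large\bf From Sets to Fields:\\[2mm] Forcing with Copies and Local Modularity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Let $\X$ be a countable, model complete, strongly minimal structure of infinite dimension. We prove in ZFC that forcing with the copies of $\X$ is equivalent to a $\sigma$-closed forcing iff the geometry of $\X$ is modular, and is proper iff the geometry is locally modular. In all other cases, for example for algebraically closed fields, it is the L\'evy collapse of the continuum. The collapse theorem extends to a large class of $\o$-stable structures. We also prove a trichotomy for the posets of copies of all countable ultrahomogeneous structures.

{\sl 2020 Mathematics Subject Classification}: 03C15, 03C45, 03E40, 06A06.

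{\sl Keywords}: isomorphic substructure, strongly minimal set, local modularity, proper forcing, collapsing algebra.
\end{abstract}

\section{Introduction}

The copies of a countable set without structure are its infinite subsets. A decreasing sequence of them can be diagonalized, and forcing with them adds no reals. The copies of an affine space of dimension $\aleph_0$ over a countable field are its affine subspaces of infinite dimension. Now two hyperplanes can be disjoint, and a new real appears, but we will see that $\o_1$ survives. The copies of an algebraically closed field of transcendence degree $\aleph_0$ are its algebraically closed subfields of infinite transcendence degree. We will see that forcing with them makes the continuum countable.

Kurili\'c \cite{Ku} proposed to classify structures $\X$ by the forcing properties of the poset $\la\P(\X),\subset\ra$ of their copies. We show that this classification recovers a central dividing line of model theory. Our main result, Theorem \ref{main}, is Table \ref{tab}, which covers all countable, model complete, strongly minimal structures of infinite dimension. In particular, {\it the geometry is locally modular iff the poset of copies is proper}. The last row is the difficult one. Its proof uses no field, so it applies to the strongly minimal sets of Hrushovski \cite{Hr2} as well. It also extends to all $\aleph_1$-categorical theories and groups of finite Morley rank which are not one-based (Theorem \ref{stable} and Corollary \ref{cor}).

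\begin{table}[htb]
\begin{center}\small
\begin{tabular}{l|l|l}
geometry of $\X$ & example & forcing with $\P(\X)$\\ \hline
trivial & pure set & $(P(\o)/\Fin)^+$\\
projective & vector space & $\sigma$-closed, atomless\\
affine & affine space & proper, adds an unbounded real\\
not locally modular & algebraically closed field & $\Col(\o,\gc)$
\end{tabular}
\end{center}
\vspace{-4mm}
\caption{Strongly minimal structures of dimension $\aleph_0$}\label{tab}
\end{table}

Earlier work concerns mainly orders and graphs. Countable scattered linear orders give $\sigma$-closed forcings \cite{Kusc}, and the rational line gives the Sacks forcing followed by a $\sigma$-closed one \cite{KT1}. These results extend to monomorphic structures \cite{Kumon}. The Rado graph gives the Sacks forcing followed by an $\o$-distributive one \cite{KT2,GT}, and the triangle-free Henson graph gives a $\sigma$-closed forcing \cite{GT}. For ultrahomogeneous tournaments see \cite{KT3}. A poset of copies collapsing $\gc$ is constructed in \cite[Example 9.1]{Ku}, as a product over infinitely many components.

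The table holds in every model of ZFC. Theorem \ref{tri} shows that a similar division applies to all countable ultrahomogeneous structures, although in that generality we identify the third case with the collapse only under CH.

We fix the notation. Languages are countable and relational, and operations are replaced by their graphs. A {\it copy} of $\X$ is a subset of its domain $X$ inducing a structure isomorphic to $\X$. A set of copies is {\it open} iff it is closed downwards in $\P(\X)$. It is {\it predense below} a copy $K$ iff each copy contained in $K$ is compatible with one of its members. We write $K\leq^*L$ iff $\{L\}$ is predense below $K$. This pre-order induces the separative quotient $\sq\P(\X)$, whose Boolean completion is denoted by $\B_\X$. The completion of $\la{}^{<\o}\gc,\supset\ra$ is $\Col(\o,\gc)$.

If the theory of $\X$ is model complete, then all copies are elementary substructures. Every theory becomes model complete when its definable relations are named, so for an arbitrary theory our results describe the elementary copies. For a model complete theory this expansion does not change $\P(\X)$. Hence a countable saturated model of such a theory may be assumed ultrahomogeneous.

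\section{Ultrahomogeneous structures}

In this section $\X$ is an {\it ultrahomogeneous} structure with domain $\o$; that is, each finite partial automorphism of $\X$ extends to an automorphism.

\begin{fac}\rm\label{hom}
(a) Each finite partial automorphism $f$ with range contained in a copy $K$ extends to an isomorphism from $\X$ onto $K$.

(b) For each finite $F\subset X$ there are automorphisms $g_n$, $n\in\o$, such that each copy contains one of the sets $g_n[F]$.
\end{fac}
\dok
(a) Take an isomorphism $g$ from $\X$ onto $K$ and an automorphism $h$ extending $g^{-1}\circ f$. Then $g\circ h$ extends $f$.

(b) The orbit of $F$ is countable, and each copy contains a member of it.
\kdok

\begin{lem}\rm\label{col}
Let $F\subset X$ be finite and let $\CU_i$, $i\in I$, be pairwise disjoint open sets of copies. Suppose that each copy containing $F$ contains a member of $\CU_i$ for $\gc$ many $i$. Then $\B_\X\cong\Col(\o,\gc)$.
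\end{lem}
\dok
There are $\gc$ pairs $\la K,\alpha\ra$, where $F\subset K\in\P(\X)$ and $\alpha<\gc$. By recursion we assign to them different indices $i$, so that $K$ contains a member of $\CU_i$, and we give this $\CU_i$ the label $\alpha$.

Let $g_n$, $n\in\o$, be as in Fact \ref{hom}(b). For each $n$, a generic filter meets the $g_n$-image of at most one labelled set. This defines a partial function from $\o$ to $\gc$, which is onto by density. A forcing of size $\gc$ collapsing $\gc$ to $\o$ has the completion $\Col(\o,\gc)$; see \cite[Lemma 26.7]{Je}.
\kdok

For $\lambda\in\{1,\o\}$ we consider the following condition.
\begin{itemize}
\item[$(*)_\lambda$] For each finite $F\subset X$ and each dense open $\CO\subset\P(\X)$ there are a copy $K\supset F$ and a subset of $\CO$ of size $\leq\lambda$ which is predense below $K$.
\end{itemize}

\begin{te}\rm\label{tri}
Let $\X$ be a countable ultrahomogeneous structure.

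(a) If $(*)_1$ holds, then $\P(\X)$ is forcing equivalent to a $\sigma$-closed poset.

(b) If $(*)_\o$ holds, then $\P(\X)$ is proper. If, in addition, $(*)_1$ fails, then $\P(\X)$ adds a real.

(c) If $(*)_\o$ fails, then $\P(\X)$ adds a countable set of ordinals which is not covered by a countable set of the ground model. Under CH we have $\B_\X\cong\Col(\o,\gc)$.
\end{te}
\dok
We use the following form of fusion. Let $K_0\supset K_1\supset\dots$ be copies and let $f_0\subset f_1\subset\dots$ be partial automorphisms, where $f_n:n\rightarrow K_n$. Then the range $K_\infty$ of $\bigcup_n f_n$ is a copy contained in each $K_n$. By Fact \ref{hom}(a), $f_n$ always extends to a partial automorphism $f_{n+1}:n+1\rightarrow K_n$. By the same fact, $(*)_\lambda$ can be applied inside any copy containing $F$.

(a) For each copy $K$ and finite $F\subset K$ there is a copy $L(K,F)\subset K$ with the following property: for each copy $L\subset L(K,F)$ there is a copy $K'\leq^*L$ such that $F\subset K'\subset K$. Otherwise the copies $L\subset K$ having no such $K'$ would form a dense open set below $K$, contrary to $(*)_1$.

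Consider the game in which two players build a $\leq^*$-decreasing sequence of copies $E_0,L_0,E_1,L_1,\dots$, and the second player wins iff it has a lower bound. The second player puts $K_0=E_0$ and $f_0=\emptyset$. Given $K_n\leq^*E_n$, she extends $f_n$ to $f_{n+1}$ inside $K_n$ and plays $L_n=L(K_n,\ran f_{n+1})$. After the reply $E_{n+1}$ she takes a copy $L\subset L_n\cap E_{n+1}$, and then a copy $K_{n+1}\leq^*L$ with $\ran f_{n+1}\subset K_{n+1}\subset K_n$. The copy $K_\infty$ is a lower bound, so this strategy wins.

By Veli\v ckovi\'c \cite{Ve}, an atomless complete Boolean algebra of density $\leq\gc$ in which the second player has a winning strategy has a $\sigma$-closed dense subset. If $\P(\X)$ is not atomless, then $\sq\P(\X)$ has one element, by \cite{Ku}.

(b) Let $N$ be a countable elementary submodel of a large $H(\theta)$ containing $\X$ and a copy $K_0$. Let $\CO_n$, $n\in\o$, list the dense open sets belonging to $N$. By $(*)_\o$ we carry out the fusion so that $K_{n+1}\in N$ and some countable subset of $\CO_n$ belonging to $N$ is predense below $K_{n+1}$. This subset is contained in $N$, so $K_\infty$ is $N$-generic. Thus $\P(\X)$ is proper.

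Now suppose that $(*)_\lambda$ fails for $F$ and $\CO$. Let $\CA\subset\CO$ be a maximal antichain. Then each copy containing $F$ is compatible with more than $\lambda$ members of $\CA$. If $\CA_n$ is the image of $\CA$ under the automorphism $g_n$ from Fact \ref{hom}(b), then each copy is compatible with more than $\lambda$ members of some $\CA_n$. For $\lambda=1$ this means that the sequence selected from these antichains by a generic filter is new. A proper forcing adding a new $\o$-sequence of elements of the ground model adds a real.

(c) For $\lambda=\o$, no copy forces this sequence into a countable set of the ground model. Under CH we apply Lemma \ref{col} to the open sets generated by the members of $\CA$.
\kdok

\begin{ex}\rm
For $k\geq3$, the random $k$-uniform hypergraph $\X$ satisfies $\B_\X\cong\Col(\o,\gc)$ in ZFC.

Fix $F\subset X$ of size $k-2$. Let $\CU$ be the open set of copies $L$ disjoint from $F$ such that $F\cup\{v,w\}$ is an edge for all different $v,w\in L$. Let $\CA$ be a maximal antichain in $\CU$.

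Each copy $K\supset F$ contains different vertices $v_s\notin F$, $s\in{}^{<\o}2$, such that the vertices along each branch form a copy, and $F\cup\{v_s,v_t\}$ is an edge iff $s\neq t$ are comparable. The copy given by a branch belongs to $\CU$, so it is compatible with a member of $\CA$. A member of $\CA$ meets the tree in a chain, so it is compatible with at most one of these copies. Thus $K$ is compatible with $\gc$ members of $\CA$, and Lemma \ref{col} applies.
\end{ex}

\section{Locally modular geometries}

An infinite structure is {\it strongly minimal} iff in each of its elementary extensions each definable subset of the domain is finite or cofinite. Then the algebraic closure, denoted by $\cl$, satisfies the exchange law, and $\dim(A/B)$ denotes the dimension of $A$ over $B$. We write $Ab$ for $A\cup\{b\}$. The structure is {\it trivial} iff $\cl(A)=\bigcup_{a\in A}\cl(a)$ for all $A\neq\emptyset$. It is {\it modular} iff $\dim(A/B)=\dim(A/A\cap B)$ for all closed $A$ and $B$. It is {\it locally modular} iff it becomes modular when an element outside $\cl(\emptyset)$ is named. For the following facts see \cite[Chapters 6 and 8]{Ma} and \cite[Chapters 2 and 5]{Pi}.

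\begin{fac}\rm\label{sm}
In a strongly minimal structure of infinite dimension:

(a) Infinite closed sets are elementary substructures, and a bijection between bases of two closed sets extends to an elementary bijection between these sets;

(b) Modularity is equivalent to the following condition: if $C\neq\emptyset$ is closed and $y\in\cl(Cx)$, then $y\in\cl(hx)$ for some $h\in C$;

(c) Naming finitely many elements does not affect local modularity;

(d) If the closure of each finite set is finite, then the structure is locally modular (Zilber \cite{Zi});

(e) If the structure is locally modular but not modular, then its geometry is that of an affine space over a division ring (Hrushovski \cite{Hr1}).
\end{fac}

In this section $\X$ is countable, model complete and strongly minimal. If its dimension is finite, then $\P(\X)=\{X\}$. We suppose that it is infinite. Then $\X$ is saturated and, by (a), its copies are exactly the closed sets of infinite dimension. The next statement is the familiar diagonalization of subspaces.

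\begin{te}\rm\label{mod}
If $\X$ is modular, then $\sq\P(\X)$ is atomless and $\sigma$-closed. If $\X$ is trivial, then $\sq\P(\X)\cong(P(\o)/\Fin)^+$.
\end{te}
\dok
We have $K\leq^*L$ iff $\dim(K/L)<\o$. Indeed, if this dimension is finite, then by modularity each copy $K'\subset K$ meets $L$ in a set of finite codimension in $K'$. If it is infinite, then an infinite subset of $K$ independent over $L$ generates a copy incompatible with $L$.

Let $K_0\geq^*K_1\geq^*\dots$. The sets $K_0\cap\dots\cap K_n$ have infinite dimension, so there are independent elements $y_n\in K_0\cap\dots\cap K_n$. Their closure is a lower bound. Splitting a basis of a copy into two infinite parts gives two incompatible copies. In the trivial case the closed sets correspond to the subsets of a fixed basis.
\kdok

\begin{te}\rm\label{aff}
If $\X$ is locally modular but not modular, then $\P(\X)$ is proper and adds an unbounded real.
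\end{te}
\dok
By Fact \ref{sm}(e), we identify the copies with the infinite-dimensional affine subspaces of $V=k^{(\o)}$, where $k$ is a countable division ring. Let $V=\{c_i:i\in\o\}$. We prove $(*)_\o$ for a finite set $F\subset V$ and a dense open set $\CO$.

We construct infinite-dimensional linear subspaces $V=V_0\supset V_1\supset\dots$ and vectors $b_n\in V_n\setminus V_{n+1}$ such that
\begin{equation}\label{cosets}
c_i+b_n+V_{n+1}\in\CO,\quad\mbox{for all }i\leq n .
\end{equation}
Given $V_n$, start with an infinite-dimensional subspace $W\subset V_n$ and $b\in V_n\setminus W$. For $i=0,\dots,n$ in turn, choose a member of $\CO$ contained in $c_i+b+W$. It has the form $c_i+b'+W'$, where $b'\in b+W$ and $W'\subset W$. Replace $b,W$ by $b',W'$. We still have $b\notin W$, and the earlier requirements are preserved because $\CO$ is open. The final values are $b_n$ and $V_{n+1}$.

The linear span $K$ of $F\cup\{b_n:n\in\o\}$ is a copy. Let $L=c_i+U$ be a copy contained in $K$, where $U$ is a linear subspace. The span $T_n$ of $\{b_m:m\geq n\}$ has finite codimension in $K$. So $U\cap T_i$ contains a non-zero vector and, after scaling, a vector $u\in b_n+T_{n+1}$, for some $n\geq i$. Then $c_i+u+(U\cap T_{n+1})$ is a copy contained both in $L$ and in $c_i+b_n+V_{n+1}$. Thus the copies (\ref{cosets}) are predense below $K$, and $\P(\X)$ is proper by Theorem \ref{tri}(b).

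For a copy $L$, $c\in L$ and $m\in\o$, the set $L_{c,m}=\{v\in L:v|m=c|m\}$ is a copy. Hence a generic filter determines a sequence $r\in k^\o$, and $L_{c,m}$ forces $r|m=c|m$. Since each copy has at least two points, $r\notin V$. For $c\in V$ let $e(c)$ be the least $m$ such that $r(m)\neq c(m)$. If $g:V\rightarrow\o$ is in the ground model and $c\in L$, then $L_{c,g(c)+1}$ forces $e(c)>g(c)$. So no function of the ground model bounds $e$.
\kdok

\section{Flat elements}

In this section and the next, $D$ is a countable strongly minimal structure of infinite dimension which is not locally modular. By Fact \ref{sm}(c) and (d), after naming finitely many elements we may suppose that $\cl(\emptyset)$ is infinite. In this section we work in a large saturated elementary extension of $D$. Tuples are {\it conjugate} over $C$ iff they have the same type over $C$.

All closed sets are now models, and the theory weakly eliminates imaginaries. So the basic facts on forking and canonical bases take the following form (see \cite[Section 8.2]{Ma} and \cite[Chapter 1]{Pi}).

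\begin{fac}\rm\label{fork}
(a) Let $C\subset C'$ be closed. If $\bar b$ and $\bar b'$ are conjugate over $C$, and both have the same dimension over $C'$ as over $C$, then they are conjugate over $C'$.

(b) If a tuple $\bar t$ is independent over $Z$, then each formula over $Z$ satisfied by $\bar t$ is satisfied by a tuple from $\cl(\emptyset)$.

(c) For a closed set $C$ and a tuple $\bar b$ there is a least closed set $C'\subset C$ such that $\dim(\bar b/C')=\dim(\bar b/C)$. It has finite dimension and is denoted by $\cb(\bar b/C)$.
\end{fac}

When using (b), we witness a relation $v\in\cl(\bar w)$ by a formula which has finitely many solutions $v$ for {\it all} values of $\bar w$. In this way finitely many such relations are preserved when $\bar t$ is moved into $\cl(\emptyset)$.

A {\it frame} is a triple $\la B,C,a\ra$, where $B\subset C$ are closed sets of finite dimension and $a\notin C$. An element $y\in\cl(Ca)$ is {\it flat} in this frame iff $y\in\cl(Bah)$ for some $h\in C$. By Fact \ref{fork}(c), this is equivalent to $\dim(\cb(ay/C)/B)\leq1$. Our aim is to find elements which are not flat in any of finitely many given frames.

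\begin{lem}\rm\label{test}
Let $\la B,C,a\ra$ be a frame and let $y\in\cl(Ca)$ be non-flat. If $a'y'$ is conjugate to $ay$ over $C$ and $a'\notin\cl(Ca)$, then $\dim(aya'y'/B)=4$.
\end{lem}
\dok
Let $C'=\cb(ay/C)$, so that $\dim(C'/B)\geq2$. Since $C'\not\subset B$, we have $\dim(ay/B)=2$. Hence $\dim(C'/Bay)=\dim(C'/B)+1-2\geq1$, and $C'\not\subset\cl(Bay)$. On the other hand, $\cb(a'y'/\cl(Ca))=\cb(a'y'/C)=C'$. So $\dim(a'y'/Bay)=2$.
\kdok

\begin{lem}\rm\label{norm}
After naming finitely many further elements of $D$ we have:
\begin{itemize}
\item[(N)] For each independent triple $x,u_1,u_2$ there is $y\in\cl(xu_1u_2)\setminus\cl(x)$ such that $u_1,u_2\in\cl(xyx'y')$, whenever $x'y'$ is conjugate to $xy$ over $\cl(u_1u_2)$ and $x'\notin\cl(xu_1u_2)$.
\end{itemize}
\end{lem}
\dok
Let $C$, $x$ and $y$ witness in $D$ the failure of the condition in Fact \ref{sm}(b). Then $x\notin C$, and $C'=\cb(xy/C)$ has dimension at least $2$. Let $B\subset C'$ be closed and of codimension $2$, and let $u_1,u_2$ be a basis of $C'$ over $B$. Then $y$ is not flat in $\la B,C',x\ra$.

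Name a basis of $B$. By Lemma \ref{test}, for $x'y'$ as in (N) the elements $x,y,x',y'$ are independent, so they generate $\cl(xx'u_1u_2)$. This proves (N) for one triple, and all independent triples are conjugate.
\kdok

We say that $D$ is {\it normalized} iff $\cl(\emptyset)$ is infinite and (N) holds. From now on $D$ is normalized.

\begin{lem}\rm\label{lines}
If $v,w$ are independent and $n\in\o$, then there are $y_i\in\cl(vw)$, $i<n$, such that $\cl(y_iy_j)=\cl(vw)$ for all $i\neq j$.
\end{lem}
\dok
Take $t_i$, $i<n$, independent over $vw$. By (N) there are $y_i\in\cl(t_ivw)$ such that $v,w\in\cl(t_iy_it_jy_j)$ for all $i\neq j$. By Fact \ref{fork}(b), such $y_i$ also exist for some $t_i\in\cl(\emptyset)$.
\kdok

\begin{lem}\rm\label{one}
Let $\la B,C,a\ra$ be a frame and let $\bar u=u_1u_2$ be a pair from $\cl(Ca)$ independent over $Ba$. Then some $y\in\cl(a\bar u)$ is not flat.
\end{lem}
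\dok
Suppose that all elements of $\cl(a\bar u)$ are flat.

\claim{1} If $\bar t$ is independent over $Ca$, then each $y\in\cl(\bar ta\bar u)$ is flat in the frame $\la\cl(B\bar t),\cl(C\bar t),a\ra$.

\pclaim{1} Suppose that $y$ is not flat. Take $a'\notin\cl(C\bar ta)$, and let $\bar c$ be a basis of $C$ over $B$, of length $d$. Let the formula $\chi(\bar e,a,v)$, where $\bar e\in\cl(C\bar t)$, isolate the type of $y$ over $\cl(C\bar t)\cup\{a\}$.

If $\chi(\bar e,a,z)$ and $\chi(\bar e,a',z')$ hold, then $az$ and $a'z'$ are conjugate to $ay$ over $\cl(C\bar t)$. By Lemma \ref{test}, $z$ and $z'$ are independent over $B\bar taa'$. They belong to $\cl(B\bar taa'\bar c)$, so by exchange
\begin{equation}\label{alg}
\bar c\in\cl(B\bar taa'zz'\bar c^-),\quad\mbox{for some subtuple $\bar c^-$ of $\bar c$ of length }d-2 .
\end{equation}
There are finitely many such pairs $z,z'$. Hence $\bar t$ satisfies a formula over $\cl(Caa')$ which implies the following: there are $\bar e\in\cl(C\bar t)$ and $y\in\cl(\bar ta\bar u)$ such that $\chi(\bar e,a,y)$, and such that (\ref{alg}) holds whenever $\chi(\bar e,a,z)$ and $\chi(\bar e,a',z')$.

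The tuple $\bar t$ is independent over $Caa'$. By Fact \ref{fork}(b), the formula is satisfied by a tuple from $\cl(\emptyset)$. The new witnesses satisfy $\bar e\in C$ and $y\in\cl(a\bar u)$. By our assumption, $y\in\cl(Bah)$ for some $h\in C$. Choose $y'$ so that $a'y'$ is conjugate to $ay$ over $C$. Then $\chi(\bar e,a',y')$ holds and $y'\in\cl(Ba'h)$. So (\ref{alg}) gives $\bar c\in\cl(Baa'h\bar c^-)$, whereas $\dim(\bar c/Baa')=d$. This proves Claim 1.

\vspace{2mm}
We will apply the claim to one element in two different ways. Let $\bar s=s_1s_2$ be independent over $Ca$, and let $t\in\cl(a\bar s)$ be given by (N) for the triple $a,s_1,s_2$. Take $a'\notin\cl(Ca\bar s)$ and an automorphism $\pi$ fixing $\cl(C\bar s)$ pointwise, with $\pi(a)=a'$. Put $t'=\pi(t)$. By (N) we have $\bar s\in\cl(ata't')$. Hence $t,t'$ are independent over $Caa'$.

Let $y\in\cl(t\bar u)$ be given by (N) for the triple $t,u_1,u_2$. This triple is independent over $Ba$, so $y\notin\cl(Bta)$. Claim 1, applied to $t$ and to $\bar s$, gives $g\in\cl(Ct)$ and $h\in\cl(C\bar s)$ such that
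$$y\in\cl(Btag)\quad\mbox{and}\quad y\in\cl(B\bar sah).$$
By exchange, $g\in\cl(Btay)\subset\cl(B\bar sah)$. So $g'=\pi(g)$ belongs to $\cl(B\bar sa'h)$.

The pairs $tg$ and $t'g'$ are conjugate over $C$ and have dimension $1$ both over $C$ and over $Ca$. By Fact \ref{fork}(a) they are conjugate over $\cl(Ca)$. Choose $y'$ so that $t'g'y'$ is conjugate to $tgy$ over $\cl(Ca)$. Then $y'\in\cl(Bt'ag')$. Since $\cl(\bar u)\subset\cl(Ca)$ and $t'\notin\cl(t\bar u)$, condition (N) yields
$$\bar u\in\cl(tyt'y')\subset\cl(B\bar saa'h).$$
But $\bar sa'$ is independent over $Ca$, so $\dim(\bar u/B\bar saa')=\dim(\bar u/Ba)=2$. This is a contradiction.
\kdok

\begin{te}\rm\label{many}
Let $a,u_1,u_2,u_3$ be independent. Let finitely many frames $\la B,C,a\ra$ be given, and suppose that for each of them $u_1,u_2,u_3$ belong to $\cl(Ca)$ and are independent over $Ba$. Let $Z$ be a closed set such that $a\in Z$ and $u_3\notin Z$. Then there is $y\in\cl(au_1u_2u_3)\setminus Z$ which is flat in none of the frames.
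\end{te}
\dok
By {\it points} and {\it lines} we mean the closed subsets of $\cl(au_1u_2u_3)$ which contain $a$ and have dimension $1$, respectively $2$, over $a$. By Lemma \ref{lines}, each line contains infinitely many points. Joining a point to the points of a line not containing it, we see that each point lies on infinitely many lines.

Call a family $\CF$ of points and lines {\it thin} iff
\begin{itemize}\itemsep=-1mm
\item[(i)] a line containing two points of $\CF$ belongs to $\CF$;
\item[(ii)] a point lying on two lines of $\CF$ belongs to $\CF$;
\item[(iii)] some point does not belong to $\CF$.
\end{itemize}
The points and lines contained in $Z$ form a thin family.

\claim{1} For each of the given frames there is a thin family whose points are exactly the points $\cl(ay)$ with $y$ flat.

\pclaim{1} Let $E$ be closed and $a\in E\subset\cl(au_1u_2u_3)$. By Fact \ref{fork}(c) there is a least closed set $s(E)$ such that $B\subset s(E)\subset C$ and $E\subset\cl(s(E)a)$. Put $w(E)=\dim(s(E)/B)$. Then $w(E)\geq\dim(E/Ba)=\dim(E/a)$. Let $\CF$ consist of the points and lines for which equality holds. Its points are as required, and (iii) follows from Lemma \ref{one}.

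The operation $s$ is monotone and preserves joins of closed sets. This gives (i). If a point $P$ lies on different lines $\ell,\ell'\in\CF$, then
$$w(P)\leq\dim(s(\ell)\cap s(\ell')/B)\leq w(\ell)+w(\ell')-w(\cl(\ell\cup\ell'))\leq2+2-3=1,$$
which gives (ii).

\claim{2} Finitely many thin families do not cover the set of points.

\pclaim{2} We use induction. Let $\CF_0,\dots,\CF_m$ be thin, and take points $P\notin\bigcup_{j<m}\CF_j$ and $Q\notin\CF_m$. By (ii) there are a line $\ell\notin\bigcup_{j<m}\CF_j$ through $P$ and a different line $\ell'\notin\CF_m$ through $Q$. By (i) there are different points $Q_0,\dots,Q_m\notin\CF_m$ lying on $\ell'$ and not on $\ell$.

For a fixed $i$, the lines joining $Q_i$ to the points of $\ell$ are different, so at most one of them belongs to $\CF_m$. Hence there is a point $R\notin\bigcup_{j<m}\CF_j$, lying on $\ell$ and not on $\ell'$, such that none of the lines $RQ_i$ belongs to $\CF_m$. These $m+1$ lines are different, and each $\CF_j$, $j<m$, contains at most one of them. So one of them belongs to none of the families. By (i), the same holds for all but finitely many of its points.

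\vspace{2mm}
The theorem follows from Claims 1 and 2.
\kdok

\section{Staircases and almost disjoint families}

We now convert Theorem \ref{many} into an antichain. The use of an unbounded chain of functions together with a base matrix goes back to the work of Balcar and Vojt\'a\v s on almost disjoint refinements \cite{BV}. For the cardinals $\gb$ and $\gh$ and the following fact see \cite{Bl}.

\begin{fac}\rm\label{card}
(a) The cardinal $\gb$ is regular and $\o_1\leq\gh\leq\gb$.

(b) There is a sequence $\la f_\xi:\xi<\gb\ra$ in $\o^\o$, increasing modulo finite sets, with the following property. For each infinite $Z\subset\o$ and each $g:Z\rightarrow\o$ there is $\xi$ such that $g(p)\leq f_\xi(p)$ for infinitely many $p\in Z$.

(c) There are almost disjoint families $\CA_\gamma\subset[\o]^\o$, $\gamma<\gh$, such that each infinite subset of $\o$ has infinite intersection with $\gc$ members of some $\CA_\gamma$ (Balcar, Pelant and Simon \cite{BPS}).
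\end{fac}

\begin{te}\rm\label{core}
Let $D$ be normalized and $a\in D\setminus\cl(\emptyset)$. There are families $\CY_i$, $i\in I$, of closed subsets of $D$ of infinite dimension such that

(a) If $Y\in\CY_i$, $Y'\in\CY_{i'}$ and $i\neq i'$, then $Y\cap Y'$ has finite dimension;

(b) Each closed set $K$ of infinite dimension with $a\in K$ contains a member of $\CY_i$ for $\gc$ many $i$.
\end{te}
\dok
Let $x_0=a,x_1,x_2,\dots$ be a basis of $D$ and put $D_p=\cl(x_0\dots x_p)$. The {\it level} of $y\in D$ is $\lev(y)=\min\{p:y\in D_p\}$. For $p\geq1$ let $C_{p,m}$, $m\in\o$, list all closed sets $C\subset D_p$ such that
\begin{equation}\label{hyp}
a\notin C\quad\mbox{and}\quad D_q=\cl((C\cap D_q)a),\mbox{ for all }q\leq p .
\end{equation}
There are countably many such sets, since they are finitely generated.

A {\it staircase} is a finite or infinite sequence $\sigma=\la y_p:p\in S\ra$, where $S\subset\o\setminus\{0\}$ and $\lev(y_p)=p$. For $p\in S$ let $p^-$ be the preceding element of $S$, or $0$ if there is none. Let $\cl(\sigma)$ be the closure of the set of terms of $\sigma$. If $h\in\cl(\sigma)\setminus\cl(\emptyset)$ and $p\in S$ is least such that $h\in\cl(y_r:r\in S,\,r\leq p)$, then exchange gives $h\notin D_{p-1}$. Thus
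\begin{equation}\label{level}
\lev(h)\in S\quad\mbox{and}\quad h\in\cl(y_r:r\in S,\,r\leq\lev(h)).
\end{equation}

Put $y_r=x_r$ for positive $r\notin S$. Then $a,y_1,\dots,y_q$ is a basis of $D_q$, for each $q$. So $\cl(y_1\dots y_p)$ satisfies (\ref{hyp}). For $p\in S$ let $\code_p(\sigma)$ be the least $m$ such that this set is $C_{p,m}$. We say that $\sigma$ {\it avoids $n$ at $p$} iff
$$\cl(D_{p^-}y_p)\cap C_{p,m}\subset D_{p^-},\quad\mbox{for all }m\leq n .$$
Both notions depend only on the terms of $\sigma$ of level $\leq p$.

\claim{1} Let $K$ be as in (b) and let $\sigma$ be a finite staircase. For all sufficiently large $p\in\lev[K]$ and all $n$ there is $y\in K$ of level $p$ such that $\sigma^\frown y$ avoids $n$ at $p$.

\pclaim{1} Let $q$ be the last level of $\sigma$, or $0$ if $\sigma$ is empty. For large $p\in\lev[K]$ there are $u_1,u_2,u_3\in K$ with $q<\lev(u_1)<\lev(u_2)<\lev(u_3)=p$. They are independent over $D_q$. By (\ref{hyp}), Theorem \ref{many} applies to the frames $\la C_{p,m}\cap D_q,C_{p,m},a\ra$, $m\leq n$, and to $Z=D_{p-1}$. The resulting element $y$ has level $p$, and it belongs to $K$ because $a\in K$.

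Suppose that $h\in\cl(D_qy)\cap C_{p,m}$ and $h\notin D_q$. By exchange, $y\in\cl(D_qh)=\cl((C_{p,m}\cap D_q)ah)$. So $y$ is flat in the $m$-th frame, which is impossible for $m\leq n$.

\vspace{2mm}
Let $W$ be the set of ordinals $\delta<\gb$ of cofinality $\o$. An infinite staircase $\sigma$ with domain $S$ has {\it height} $\delta\in W$ iff
\begin{itemize}\itemsep=-1mm
\item[(H1)] $\code_p(\sigma)\leq f_\delta(p)$, for all $p\in S$;
\item[(H2)] for each $\xi<\delta$, $\sigma$ avoids $f_\xi(p)$ at $p$, for all but finitely many $p\in S$.
\end{itemize}

\claim{2} If staircases $\sigma$ and $\sigma'$ have almost disjoint domains, or have heights $\delta<\delta'$, then $\cl(\sigma)\cap\cl(\sigma')$ has finite dimension.

\pclaim{2} It suffices to bound the levels of the elements $h$ of the intersection. In the first case this follows from (\ref{level}).

In the second case let $\sigma'=\la y'_p:p\in S'\ra$, and suppose that $p=\lev(h)$ is large. By (\ref{level}), $p$ belongs to both domains. By (\ref{level}) and (H1) for $\sigma$, we have $h\in C_{p,m}$ for some $m\leq f_\delta(p)$. By (\ref{level}) for $\sigma'$, we have $h\in\cl(D_{p^-}y'_p)$, where $p^-$ is computed in $S'$. Now (H2) for $\sigma'$, with $\xi=\delta$, gives $h\in D_{p^-}$. This contradicts $\lev(h)=p$.

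\claim{3} Let $K$ be as in (b) and let $Z\subset\lev[K]$ be infinite. There is a club $E\subset\gb$ such that for each $\delta\in E\cap W$ some staircase of height $\delta$ has its terms in $K$ and its domain in $Z$.

\pclaim{3} Let $\sigma$ be a finite staircase and $\xi<\gb$. By Claim 1, for all large $p\in Z$ we choose $y_{\sigma,\xi,p}\in K$ of level $p$ such that $\sigma^\frown y_{\sigma,\xi,p}$ avoids $f_\xi(p)$ at $p$. By Fact \ref{card}(b) there is $\eta(\sigma,\xi)<\gb$ such that
\begin{equation}\label{bound}
\code_p(\sigma^\frown y_{\sigma,\xi,p})\leq f_{\eta(\sigma,\xi)}(p)
\end{equation}
for infinitely many $p\in Z$. There are countably many finite staircases. So the ordinals $\delta<\gb$ closed under all the functions $\eta(\sigma,\cdot)$ form a club $E$.

Let $\delta\in E\cap W$ and let $\xi_0<\xi_1<\dots$ converge to $\delta$. Start with the empty staircase $\sigma_0$. Given $\sigma_i$, choose $p_i\in Z$ satisfying (\ref{bound}) for $\sigma_i$ and $\xi_i$, and so large that
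$$f_{\eta(\sigma_i,\xi_i)}(p_i)\leq f_\delta(p_i)\quad\mbox{and}\quad f_{\xi_j}(p_i)\leq f_{\xi_i}(p_i),\mbox{ for all }j\leq i .$$
Put $\sigma_{i+1}=\sigma_i{}^\frown y_{\sigma_i,\xi_i,p_i}$. The union of these staircases satisfies (H1). If $\xi<\delta$, take $j$ with $\xi<\xi_j$. For all large $i$ we have $f_\xi(p_i)\leq f_{\xi_j}(p_i)\leq f_{\xi_i}(p_i)$, so (H2) holds too.

\vspace{2mm}
By Solovay's splitting theorem, $W$ is a disjoint union of stationary sets $W_\gamma$, $\gamma<\gh$. Let $I=\bigcup_{\gamma<\gh}(W_\gamma\times\CA_\gamma)$. Let $\CY_{\la\delta,A\ra}$ consist of the sets $\cl(\sigma)$, where $\sigma$ is a staircase of height $\delta$ with domain contained in $A$. Two different indices have different ordinals $\delta$, or the same $\delta$ and almost disjoint sets $A$. So (a) follows from Claim 2.

Let $K$ be as in (b). By Fact \ref{card}(c) there is $\gamma$ such that $A\cap\lev[K]$ is infinite for $\gc$ sets $A\in\CA_\gamma$. For each of them, Claim 3 and the stationarity of $W_\gamma$ give $\delta\in W_\gamma$ such that $K$ contains a member of $\CY_{\la\delta,A\ra}$. This proves (b).
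\kdok

\section{From sets to fields}

It remains to pass from the closed subsets of $D$ to the copies of a structure interpreting $D$, and to remove the constants introduced by normalization. A stationary type is {\it non-orthogonal to $\emptyset$} iff it is non-orthogonal to some strong type over $\emptyset$. This holds, in particular, for the generic type of a strongly minimal set definable without parameters. The stability theory used below can be found in \cite[Chapter 1]{Pi}.

\begin{te}\rm\label{stable}
Let $\X$ be the countable saturated model of a model complete $\o$-stable theory. Suppose that in $\X^{\rm eq}$ there is a strongly minimal set $D$ which is not locally modular and whose generic type is non-orthogonal to $\emptyset$. Then $\B_\X\cong\Col(\o,\gc)$.
\end{te}
\dok
We work in $\X^{\rm eq}$ and identify each copy $K$ with $K^{\rm eq}$. Let $D$ be defined over a finite tuple $\bar e$, and equip it with all $\bar e$-definable relations. Its closure operation is $\cl(Z)=D\cap\acl(Z\bar e)$. By saturation its dimension is infinite. Adding finitely many elements of $D$ to $\bar e$, we suppose that $D$ is normalized. For a copy $L$ put $D[L]=D\cap\acl(L\bar e)$. This is a closed set, and $D[L]=D\cap L$ if $\bar e\in L$.

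\claim{1} For each copy $L$, the set $D[L]$ has infinite dimension.

\pclaim{1} This is clear if $D$ is definable without parameters. In general, non-orthogonality is witnessed by finite Morley sequences. So there are a tuple $\bar b$ independent from $\bar e$ and a tuple $\bar d$ from $D$ which forks with $\bar b$ over $\bar e$. The canonical base of the strong type of $\bar d$ over $\bar b\bar e$ belongs to $\acl(\bar b\bar e)\setminus\acl(\bar e)$. It is definable from finitely many realizations of this type, and these are tuples from $D$. By weak elimination of imaginaries in $D$, it is interalgebraic over $\bar e$ with a tuple from $D$. Hence $D\cap\acl(\bar b\bar e)\not\subset\acl(\bar e)$.

The saturated model $L$ contains an infinite Morley sequence $\la\bar b_n:n\in\o\ra$ in the strong type of $\bar b$. By superstability, after deleting finitely many terms this sequence is independent from $\bar e$. Then each $\bar b_n$ is conjugate to $\bar b$ over $\bar e$. Elements chosen from the sets $(D\cap\acl(\bar b_n\bar e))\setminus\acl(\bar e)$ form an infinite independent subset of $D[L]$.

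\claim{2} If $K$ is a copy containing $\bar e$ and $Y\subset D[K]$ is closed and of infinite dimension, then there is a copy $L\subset K$ such that $D[L]=Y$.

\p\-\hspace{0pt}%
\pclaim{2} By Fact \ref{sm}(a) there is an elementary map $f$ fixing $\bar e$ and sending $D$ onto $Y$. We extend it to the elements of $X$ one at a time, with values in $K$. Suppose that $f$ is elementary on $D\bar e\bar b$, where $\bar b$ is finite, and let $x\in X$.

By $\o$-stability, the type of $\bar bx$ over $D\bar e$ is definable over $\bar d\bar e$, for some finite tuple $\bar d$ from $D$. Since $D$ is definable, the correctness of each of these definitions is expressed by a formula in the type of $\bar bx$ over $\bar d\bar e$. So this type implies the type of $\bar bx$ over $D\bar e$. It therefore suffices to let $f(x)$ realize in $K$ the $f$-image of the type of $x$ over $\bar d\bar e\bar b$, which is possible by saturation. At the end, $L=f[X]$ is a copy containing $\bar e$, and $D\cap L=f[D]=Y$.

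\vspace{2mm}
Fix $a\in D\setminus\cl(\emptyset)$ and the families $\CY_i$, $i\in I$, from Theorem \ref{core}. Put
$$\CU_i=\{L\in\P(\X):D[L]\subset Y\mbox{ for some }Y\in\CY_i\}.$$
These sets are open. By Claim 1 and Theorem \ref{core}(a) they are pairwise disjoint. Let $F\subset X$ be a finite set over which $\bar e$ and $a$ are definable. By Claims 1 and 2 and Theorem \ref{core}(b), each copy containing $F$ contains a member of $\CU_i$ for $\gc$ many $i$. Now we apply Lemma \ref{col}.
\kdok

\begin{te}\rm\label{main}
Let $\X$ be a countable, model complete, strongly minimal structure of infinite dimension. Then

(a) $\X$ is modular iff $\sq\P(\X)$ is $\sigma$-closed iff $\P(\X)$ adds no reals;

(b) $\X$ is locally modular iff $\P(\X)$ is proper iff $\P(\X)$ preserves $\o_1$;

(c) $\X$ is not locally modular iff $\B_\X\cong\Col(\o,\gc)$.
\end{te}
\dok
Exactly one of Theorems \ref{mod}, \ref{aff} and \ref{stable} (with $D=X$) applies to $\X$. In each of the three cases its conclusion decides all the listed forcing properties as stated.
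\kdok

This establishes Table \ref{tab}. We finish with some consequences and with the limits of the results.

\begin{cor}\rm\label{cor}
The poset of elementary copies is forcing equivalent to $\Col(\o,\gc)$ for the countable saturated model of each of the following theories:

(a) The theory of algebraically closed fields of a fixed characteristic;

(b) The theory of differentially closed fields of characteristic $0$;

(c) An $\aleph_1$-categorical theory which is not one-based;

(d) The theory of a group of finite Morley rank which is not one-based, in particular of one which is not abelian-by-finite.

\noindent
In (a) and (b) all copies are elementary.
\end{cor}
\dok
An algebraically closed field is not locally modular. This gives (a) and, with $D$ the field of constants, (b).

A theory of finite Morley rank which is not one-based has a strongly minimal set, possibly of imaginaries, which is not locally modular (Buechler; see \cite[Chapter 2]{Pi}). All non-algebraic stationary types are non-orthogonal to $\emptyset$ in an $\aleph_1$-categorical theory, by unidimensionality, and in a group of finite Morley rank, by Lascar \cite{La}. So Theorem \ref{stable} applies. Finally, one-based groups are abelian-by-finite (Hrushovski and Pillay; see \cite[Chapter 4]{Pi}).
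\kdok

{\bf Structures of finite Morley rank.} Let $\X$ be countable, saturated, model complete and of finite Morley rank. If the poset of copies of each expansion of $\X$ by finitely many constants preserves $\o_1$, then $\X$ is one-based. Indeed, otherwise we name parameters for a strongly minimal set which is not locally modular and apply Theorem \ref{stable}. We claim the converse only for strongly minimal structures.

\vspace{2mm}
{\bf Ultrahomogeneous structures.} Under CH, Theorem \ref{tri} and \cite[Fact 4.2]{Ku} leave four possibilities for the poset of copies of a countable ultrahomogeneous structure. Up to forcing equivalence it is trivial, or $(P(\o)/\Fin)^+$, or a proper forcing adding a real, or $\Col(\o,\gc)$. We do not know whether ZFC proves that each non-proper poset of this kind is equivalent to $\Col(\o,\gc)$. Theorem \ref{main} shows that it does in the strongly minimal case.

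\end{document}
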